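# Exact minimax risk for the mean of discretely sampled random functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Yuan found the order of the minimax risk for estimating a mean function from $n$ noisy, discretely sampled curves. We determine this risk up to a factor $1+o(1)$ over periodic Sobolev classes. For the uniform independent design, the result is uniform over all numbers of observations $m_1,\dots,m_n$ per curve. For the common equispaced design, it covers the whole phase transition and shows that this design is strictly less efficient at the transition. On the interval, with an unknown design density, we find the order of the risk for every $(m_1,\dots,m_n)$ with no logarithmic gap, and attain it adaptively.

## 1. Setting and known results

We observe the points $T_{ij}\in[0,1]$ and
$$Y_{ij}=g(T_{ij})+Z_i(T_{ij})+\varepsilon_{ij},\qquad 1\le i\le n,\quad 1\le j\le m_i .$$
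The $Z_i$ are i.i.d. centered measurable processes. The $\varepsilon_{ij}$ are i.i.d., centered, with variance at most $\sigma^2$. The families $(T_{ij})$, $(Z_i)$ and $(\varepsilon_{ij})$ are independent. A *design* is a joint law of the $T_{ij}$. We order the *profile* $\mathbf m$ so that $m_1\ge\dots\ge m_n\ge1$.

Fix $r\ge1$, $0<s\le r$ and $L,\tau,\sigma>0$. The parameter class consists of all laws with
$$\|g\|_r\le L,\qquad \mathbb E\|Z\|_s^2\le\tau^2,\qquad \sup_t\mathbb EZ(t)^2\le\tau^2. \tag{1}$$
The minimax risk is $\inf_{\hat g}\sup\mathbb E\|\hat g-g\|^2$, where $\|\cdot\|$ is the $L^2[0,1]$ norm. We call it $R$ when $\|\cdot\|_\alpha$ is the norm of $H^\alpha[0,1]$. We call it $R^\circ$ when $\|\cdot\|_\alpha$ is the periodic norm
$$\|f\|_\alpha^2=\sum_{k\in\mathbb Z}\omega_k^{2\alpha}|f_k|^2,\qquad \omega_k=\max(1,2\pi|k|).$$
Here $f_k$ is the coefficient of $e_k(t)=e^{2\pi \mathrm ikt}$.

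The case $s=r$ is the setting of Cai and Yuan [1]. They state their class with a seminorm. We use full norms, because a random constant of unrestricted variance makes the minimax risk infinite.

Constants in $\lesssim$ and $\asymp$ never depend on $n$ or $\mathbf m$. The notation $a\sim b$ means $a/b\to1$.

**Known results.**

* Cai and Yuan [1] obtained the order $n^{-1}+m^{-2r}$ for a regular common design. For the independent design they obtained $n^{-1}+(nm_H)^{-2r/(2r+1)}$, which is optimal for the worst profile with harmonic mean $m_H$.
* Zhang and Wang [2] optimized the weights given to the curves. Gupta and Sriperumbudur [3] treat general weights and prove lower bounds in terms of the arithmetic mean of the $m_i$. Patilea and Saidi [4] give upper bounds with explicit constants, and prove rate optimality for bounded $m_i$.
* The strongest result I know for a general profile is due to Cai, Chakraborty and Vuursteen [5]. For $r$-Hölder curves with known $r$, the non-private case of their Theorem 2 gives the risk $D_*^{-2r}$ **up to polylogarithmic factors**. Here $D_*$ is the largest solution of
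$$D_*^{2r}=\inf_{1\le D\le D_*}\sum_i\min(m_i/D,\,D^{2r}).\tag{2}$$

Exact constants are classical for independent errors (Pinsker [6], Nussbaum [7]). For longitudinal data, efficient kernel and local linear smoothers were studied in [8, 9]. To my knowledge, the exact integrated minimax risk in the functional model was not known under either design.

## 2. New results

### Independent design

Let $\mathcal E$ and $\Lambda$ be the sets of nonnegative even sequences $p$ and $\lambda$ on $\mathbb Z$ satisfying, respectively,
$$\sum_k\omega_k^{2r}p_k\le L^2,\qquad \sum_k\omega_k^{2s}\lambda_k\le\tau^2 .$$
Both are convex and compact in $\ell^1$. For $T=(T_1,\dots,T_m)$, write $f(T)$ for the column vector $(f(T_j))_j$. With $T$ uniform on $[0,1]^m$, put
$$\Sigma_\lambda=\sigma^2\mathrm{Id}+\sum_l\lambda_l\,e_l(T)e_l(T)^*,\qquad I_m(k,\lambda)=\mathbb E\big[e_k(T)^*\Sigma_\lambda^{-1}e_k(T)\big].$$
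Define
$$F_k(\lambda)=\sum_{i=1}^nI_{m_i}(k,\lambda),\qquad \Phi=\sup_{p\in\mathcal E,\ \lambda\in\Lambda}\ \sum_k\frac{p_k}{1+p_kF_k(\lambda)}.$$
Let $\Phi_0$ be the same supremum with $F_k$ replaced by $F_k^0=\sum_i(\lambda_k+\sigma^2/m_i)^{-1}$.

**Theorem 1.** If the $T_{ij}$ are i.i.d. uniform, then
$$\sup_{\mathbf m}\big|R^\circ/\Phi-1\big|\to0\qquad(n\to\infty).$$
Moreover, $R^\circ\ge(1-o(1))\Phi_0$ uniformly over all profiles and all designs, and $\Phi\sim\Phi_0$ if $m_n\to\infty$.

Thus, when all the $m_i$ grow, no design improves on i.i.d. uniform sampling, even in the constant.

For equal $m_i$ the answer can be expressed through Pinsker's function
$$\Pi(x)=\big((2r+1)L^2\big)^{\frac1{2r+1}}\Big(\frac{rx}{\pi(r+1)}\Big)^{\frac{2r}{2r+1}}=\min_{\mu>0}\Big\{L^2\mu^2+x\!\int_{\mathbb R}(1-\mu|2\pi u|^r)_+^2\,du\Big\}.\tag{3}$$

**Corollary 2.** Suppose the $T_{ij}$ are i.i.d. uniform and all $m_i=m$. Then, uniformly in $m\ge1$,
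$$R^\circ\sim\frac{\tau^2}{n}+\Pi\Big(\frac{v_m}{nm}\Big),\qquad v_m=\sup_{\lambda\in\Lambda}\frac1{\mathbb E(\Sigma_\lambda^{-1})_{11}} .$$
Here $v_1=\sigma^2+\tau^2$, and $v_m\to\sigma^2$ as $m\to\infty$.

### Common design

Consider real sequences $x=(x_l)_{l\in\mathbb Z}$ with $\sum_l(1+|l|)^{2r}x_l^2<\infty$. For $|u|\le\frac12$ put
$$|x|^2=\sum_lx_l^2,\qquad |x|_u^2=\sum_l|2\pi(u+l)|^{2r}x_l^2,\qquad Sx=\sum_lx_l .$$
Define
$$b(u,\mu)=\sup_{Sx=1}\big(|x|-\mu|x|_u\big)_+,\qquad \Theta(y)=\inf_{\mu\ge\pi^{-r}}\Big\{y\mu^2+\sigma^2\!\int_{-1/2}^{1/2}b(u,\mu)^2du\Big\}.$$

**Theorem 3.** If $T_{ij}=j/m$ for $1\le j\le m$, and $n,m\to\infty$ in any manner, then
$$nR^\circ\sim\tau^2+\Theta(L^2nm^{-2r}).$$
The ratio of this risk to that of Corollary 2 tends to:

* $1$, if $m/n^{1/(2r)}\to\infty$;
* a finite number strictly greater than $1$, if $m/n^{1/(2r)}$ has a limit in $(0,\infty)$;
* $\infty$, if $m/n^{1/(2r)}\to0$.

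### The order for every profile, and adaptation

Let $N(q)=\sum_{i>q}m_i$. This is the number of observations left after deleting the $\lfloor q\rfloor$ most densely sampled curves. With $1/0=\infty$, define
$$U(\delta)=\sum_{1\le k\le\delta^{-1/(2r)}}\frac1{N(k^{-2s}/\delta)},\qquad \Psi=\inf_{\delta>0}\{\delta+U(\delta)\}.$$

**Theorem 4.** Let the $T_{ij}$ be i.i.d. with an unknown density $\eta$, where $0<\eta_-\le\eta\le\eta_+$. Then $R\asymp\Psi$ for all $n$ and $\mathbf m$. For each integer $d\ge2$, one estimator, depending only on $d$ and the data, attains this order for all $r<d$ and all $s,L,\tau,\sigma,\eta_\pm$ as above.

Theorem 4 implies the harmonic-mean bound of [1] on the class (1), by Lemma 5(a) below. It also shows that logarithms really occur.

*Example.* Take $s=r$ and $m_i=\lceil(n/i)^{1+1/(2r)}\rceil$. For $1\le q\le n/2$ we have $N(q)\asymp n(n/q)^{1/(2r)}$. Hence $U(\delta)\asymp n^{-1}(n\delta)^{-1/(2r)}\log(e/\delta)$ for $2/n\le\delta\le1$. Since $U$ is nonincreasing,
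$$R\asymp n^{-1}(\log n)^{2r/(2r+1)}.$$
For this profile, [1] gives the upper bound $n^{-2r/(2r+1)}$. Formula (2) and the arithmetic-mean rate both give $n^{-1}$.

**Scope and methods.** The exact constants concern periodic classes, and the estimators attaining them use the class parameters. The adaptive result concerns the order only. The polynomial order of the risk for unequal $m_i$ is already contained in [5], for Hölder classes.

The proofs use the van Trees approach to Pinsker's bound [10, 11], control variates, an optimal-recovery argument in the spirit of Melkman and Micchelli [12], and Nemirovski's linear aggregation [13]. The diagonal of the inverse covariance matrix also appears in [8, 9].

Sections 3–5 use the periodic norms.

## 3. Three lemmas

**Lemma 5.** Put $W(M)=\sum_{i\ge3}\min(m_i,M)$ for $M\ge1$, and $K=(8\Psi)^{-1/(2r)}$.

(a) $n^{-1}\le\Psi\lesssim n^{-1}+(nm_H)^{-2r/(2r+1)}$. In particular, $n^{1/(2r+1)}\lesssim K\le\sqrt n$.

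(b) There are numbers $u_1\ge\dots\ge u_{\lfloor K\rfloor}\ge1/N(0)$, with sum at most $2\Psi$, such that
$$1/W(M)\le u_k+4\Psi k^{2s}/M\qquad(1\le k\le K,\ M\ge1).$$

(c) For large $n$ and all $M\ge1$, we have $1/W(M)\lesssim\Psi\,(M^{-1/(2s+1)}+n^{-1/(2r+1)})$.

(d) $\Phi_0\gtrsim\Psi$.

*Proof.* (a) If $\delta\le1/n$, then $U(\delta)=\infty$. For $q\le n/2$, Cauchy–Schwarz gives $N(q)\ge nm_H/4$. Taking $\delta=2/n+(nm_H)^{-2r/(2r+1)}$ gives the upper bound.

(b) Since $U$ is nonincreasing, $U(2\Psi)\le2\Psi$. Put $q_k=k^{-2s}/(2\Psi)$ and $u_k=1/N(q_k)$. Note that $q_k\ge4$ for $k\le K$. If $m_i\le M$ for all $i>q_k$, then $W(M)\ge N(q_k)$. Otherwise $W(M)\ge(q_k-2)M\ge q_kM/2$.

(c) Apply (b) with $k=\lfloor\min(K,M^{1/(2s+1)})\rfloor$, and use $u_k\le2\Psi/k$.

(d) Let $\delta=\Psi/2$, so that $U(\delta)\ge\delta$, and now put $q_k=k^{-2s}/\delta$. For $1\le k\le\delta^{-1/(2r)}$, choose $0\le w_k\le1/N(q_k)$ with $\sum w_k=\delta$. Set
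$$p_{\pm k}=cw_k,\qquad \lambda_{\pm k}=cq_kw_k,$$
with all other entries zero. We have $\sum k^{2r}w_k\le1$ and $\sum k^{2s}q_kw_k=1$. So $p\in\mathcal E$ and $\lambda\in\Lambda$ for a small constant $c$. When $w_k>0$,
$$F_k^0\le q_k/\lambda_k+N(q_k)/\sigma^2\lesssim1/w_k .$$
Hence $\Phi_0\gtrsim\sum w_k=\delta$. ∎

For $\lambda\in\Lambda$, the *Gaussian $\lambda$-model* has $N(0,\sigma^2)$ errors and a Gaussian process $Z$ with covariance $\sum_l\lambda_le_l(t-t')$. This $Z$ satisfies (1).

**Lemma 6.** Fix any design and a Gaussian $\lambda$-model. Let $f_1,\dots,f_A$ be real trigonometric polynomials, orthogonal for both $\|\cdot\|$ and $\|\cdot\|_r$, with $\sum\|f_a\|_r^2\le L^2$. Put
$$\mathcal J_a=\sum_i\mathbb E\big[f_a(T_i)^\top\Sigma_\lambda(T_i)^{-1}f_a(T_i)\big],\qquad \mathcal B=\sum_a\frac{\|f_a\|^2}{1+\mathcal J_a},$$
where $T_i=(T_{ij})_j$. Then $R^\circ\ge\mathcal B/\pi^2$. If also $\max_a\|f_a\|_r^2\le(\log n)^{-2}$, then
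$$R^\circ\ge(1-o(1))\mathcal B-o(1/n),$$
with error terms depending only on $n$ and $L$.

*Proof.* Let $g=\sum\theta_af_a$, where the $\theta_a$ are i.i.d. with a compactly supported $C^1$ density of Fisher information $\mathcal I$. The Fisher information of the data about $\theta_a$ is $\mathcal J_a$. Apply the van Trees inequality [10] to each coordinate, given the others. It bounds the Bayes risk below by $\sum_a\|f_a\|^2/(\mathcal I+\mathcal J_a)$.

The density $\cos^2(\pi x/2)$ on $[-1,1]$ has $\mathcal I=\pi^2$ and keeps $g$ in the class. This proves the first claim.

For the second, fix $0<\epsilon<1/4$. A suitable smoothly truncated Gaussian density has second moment at most $1-\epsilon$, information $\mathcal I\le1+2\epsilon$, and support in some $[-M,M]$. Hoeffding's inequality gives
$$\mathbb P(\|g\|_r>L)\le\exp(-2\epsilon^2L^2M^{-4}\log^2n)=o(1/n).$$
By projection we may restrict to estimators with $\|\hat g\|\le L$. Their loss is at most $(M+1)^2L^2$ on the support of the prior. Thus $R^\circ\ge\mathcal B/(1+2\epsilon)-o(1/n)$. Let $\epsilon\to0$. ∎

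**Lemma 7.** Consider one curve observed at $m$ i.i.d. uniform points. There are constants $0\le\epsilon_m\to0$ and statistics $\hat X_k$, linear in the responses, such that throughout the class (1)
$$\mathbb E\hat X_k=g_k,\qquad \operatorname{Var}\hat X_k\le(1+\epsilon_m)\big(\mathbb E|Z_k|^2+\sigma^2/m\big).\tag{4}$$
Here $Z_k$ is the $k$th Fourier coefficient of $Z$. For $\lambda\in\Lambda$,
$$(1+\epsilon_m)^{-1}\le(\lambda_k+\sigma^2/m)\,I_m(k,\lambda)\le1.\tag{5}$$
Also, $I_m$ is nondecreasing in $m$, and $I_1\ge(\sigma^2+\tau^2)^{-1}$.

*Proof.* Let $X=g+Z$ and $m'=\lfloor\sqrt{m-1}\rfloor$. Put
$$\check X=\sum_{|l|\le\sqrt{m'}}\Big(\frac1{m'}\sum_{j\le m'}Y_j\overline{e_l(T_j)}\Big)e_l ,$$
with $\check X=0$ if $m'=0$. For $m'\ge1$, the bias–variance decomposition given $X$ yields $\mathbb E\|\check X-X\|^2\lesssim (m')^{-1/2}+(m')^{-s}$. Define
$$\hat X_k=\check X_k+\frac1{m-m'}\sum_{j>m'}\big(Y_j-\check X(T_j)\big)\overline{e_k(T_j)}.$$
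Given $X$ and the first $m'$ observations, this has mean $X_k$ and variance at most $(\sigma^2+\|X-\check X\|^2)/(m-m')$. This proves (4).

For any square-integrable vector $a=a(T)$, Cauchy–Schwarz gives
$$|\mathbb E\,a^*e_k(T)|^2\le I_m(k,\lambda)\ \mathbb E\,a^*\Sigma_\lambda a.\tag{6}$$
Write $\hat X_k=a^*Y$. Unbiasedness and linearity give $\mathbb Ea^*e_k(T)=1$. In the Gaussian $\lambda$-model with $g=0$, the variance of $\hat X_k$ is $\mathbb Ea^*\Sigma_\lambda a$. So (4) and (6) give the left inequality of (5).

For every $T$ we have $\Sigma_\lambda\succeq\sigma^2\mathrm{Id}+\lambda_ke_k(T)e_k(T)^*$. Therefore
$$e_k(T)^*\Sigma_\lambda^{-1}e_k(T)\le(\lambda_k+\sigma^2/m)^{-1},\tag{7}$$
which gives the right inequality.

Monotonicity follows from $x^*\Sigma^{-1}x=\sup_a(2\operatorname{Re}a^*x-a^*\Sigma a)$, by restricting the last coordinate of $a$ to zero. Finally, $I_1=(\sigma^2+\sum\lambda_l)^{-1}$. ∎

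## 4. Proof of Theorem 1 and Corollary 2

By (5), $\Phi_0\le\Phi\le(1+\sup_{m\ge m_n}\epsilon_m)\Phi_0$. This proves the last assertion of the theorem. By Lemma 5 we also have $\Phi\ge\Phi_0\gtrsim\Psi\ge1/n$.

### Lower bound

Choose $(p,\lambda)$, with $p$ finitely supported, whose value is at least $(1-1/n)\Phi$. Put
$$\gamma=(\log n)^{-2},\qquad p_k'=\min(p_k,\gamma\omega_k^{-2r}).$$
At most $L^2/\gamma$ entries change. Each change lowers the value by at most $1/\{F_k(1+p_k'F_k)\}$. We bound this quantity in two cases.

* If $\omega_k\le n^{1/(4r)}$, use $F_k\gtrsim n$. The quantity is $\lesssim\gamma^{-1}n^{-3/2}\le\gamma^{-1}n^{-1/2}\Psi$.
* Otherwise, (5) and $\lambda_k\le\tau^2\omega_k^{-2s}$ give $F_k\gtrsim W(\omega_k^{2s})$. By Lemma 5(c), the quantity is $\lesssim n^{-\beta}\Psi$ for some $\beta=\beta(r,s)>0$.

The total decrease is therefore $o(\Psi)$, uniformly in $\mathbf m$.

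Let $\varphi_0=1$, and for $k\ge1$ let $\varphi_k=\sqrt2\cos(2\pi kt)$ and $\varphi_{-k}=\sqrt2\sin(2\pi kt)$. Apply Lemma 6 to $f_k=\sqrt{p_k'}\,\varphi_k$. Since $\Sigma_\lambda$ is real and symmetric, $\mathcal J_k+\mathcal J_{-k}=2p_k'F_k$. Convexity of $x\mapsto1/(1+x)$ gives
$$\mathcal B\ge\sum_k\frac{p_k'}{1+p_k'F_k}\ge(1-o(1))\Phi .$$
Hence $R^\circ\ge(1-o(1))\Phi$.

For an arbitrary design, (7) gives $\mathcal J_k+\mathcal J_{-k}\le2p_k'F_k^0$. Since $F_k^0\ge F_k$, the same truncation argument proves $R^\circ\ge(1-o(1))\Phi_0$. Without truncating, the first part of Lemma 6 gives
$$R^\circ\ge\Phi_0/\pi^2\gtrsim\Psi\quad\text{for every $n$ and every design.}\tag{8}$$

### Upper bound

**Step 1: a pilot.** Reserve the last $n_0=\lceil\sqrt n\rceil$ curves. From one observation on each, form the Fourier projection estimator $\tilde g$ with frequencies $|l|\le\sqrt{n_0}$. Then $\mathbb E\|\tilde g-g\|^2=o(1)$ uniformly over the class.

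Fix an integer $B$. Call a remaining curve *sparse* if $m_i\le B$ and *dense* otherwise. Put
$$\bar F_k=\sum_{\rm sparse}I_{m_i}(k,\lambda)+\sum_{\rm dense}\frac1{\lambda_k+\sigma^2/m_i},\qquad \phi_k=\frac{p_k}{1+p_k\bar F_k},\qquad \bar\Phi=\max_{\mathcal E\times\Lambda}\sum_k\phi_k .$$
The maximum exists because the series is a uniformly convergent sum of continuous functions on a compact set. The reserved curves have the smallest $m_i$, so Lemma 7 gives $\bar F_k\ge(1-n_0/n)F_k$. Consequently
$$\bar\Phi\le(1+o(1))\Phi,\qquad \phi_k\lesssim1/n .\tag{9}$$

**Step 2: weights that work for every covariance.** A weight system $a$ assigns, for each $k$, a bounded vector function $a_{ik}(T_i)\in\mathbb C^{m_i}$ to each sparse curve and a real number $a_{ik}$ to each dense curve. Put
$$h_k=\sum_{\rm sparse}\mathbb E\,a_{ik}^*e_k(T_i)+\sum_{\rm dense}a_{ik},$$
$$Q(a;p,\lambda)=\sum_k\Big[p_k|1-h_k|^2+\sum_{\rm sparse}\mathbb E\,a_{ik}^*\Sigma_\lambda a_{ik}+\sum_{\rm dense}a_{ik}^2\Big(\lambda_k+\frac{\sigma^2}{m_i}\Big)\Big].$$
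By (6) and Cauchy–Schwarz, the $k$th bracket is at least $p_k|1-h_k|^2+|h_k|^2/\bar F_k\ge\phi_k$. Equality holds for
$$a_{ik}=\phi_k\Sigma_\lambda^{-1}e_k(T_i)\ \ \text{(sparse)},\qquad a_{ik}=\frac{\phi_k}{\lambda_k+\sigma^2/m_i}\ \ \text{(dense)}.\tag{10}$$

Let $z_0\in\mathcal E\times\Lambda$ attain $\bar\Phi$. Given another $z\in\mathcal E\times\Lambda$, let $a^t$ be the weights (10) at $(1-t)z_0+tz$. Since $Q$ is affine in $(p,\lambda)$,
$$\bar\Phi\ge(1-t)Q(a^t;z_0)+tQ(a^t;z)\ge(1-t)\bar\Phi+tQ(a^t;z).$$
So $Q(a^t;z)\le\bar\Phi$ for $0<t<1$. As $t\downarrow0$, each $a^t_{ik}$ converges uniformly to $a^0_{ik}$. Fatou's lemma gives
$$Q(a^0;z)\le\bar\Phi\qquad\text{for all }z\in\mathcal E\times\Lambda.\tag{11}$$
From now on $a=a^0$, and $\phi_k$ is evaluated at $z_0$.

**Step 3: the estimator.** With $\hat X_{ik}$ from Lemma 7 and $Y_i=(Y_{ij})_j$, set
$$\hat g_k=\sum_{\rm sparse}\Big[a_{ik}^*\big(Y_i-\tilde g(T_i)\big)+\tilde g_k\,\mathbb E\,a_{ik}^*e_k(T_i)\Big]+\sum_{\rm dense}a_{ik}\hat X_{ik}.$$
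Let $\hat g=\operatorname{Re}\sum_k\hat g_ke_k$.

The sparse weights satisfy $a_{ik}(T_i+u)=e_k(u)a_{ik}(T_i)$, where all points are shifted by $u$ modulo $1$. The law of $T_i$ is shift invariant. Averaging over $u$, and using Parseval for the second identity, gives for every $f\in L^2$
$$\mathbb E\,a_{ik}^*f(T_i)=f_k\,\mathbb E\,a_{ik}^*e_k(T_i),\qquad \mathbb E|a_{ik}^*f(T_i)|^2=\sum_l|f_l|^2\,\mathbb E|a_{ik}^*e_l(T_i)|^2.\tag{12}$$

Take any law in the class; $Z$ need not be stationary. Put $p_k=|g_k|^2$ and $\lambda_k=\mathbb E|Z_k|^2$, so that $(p,\lambda)\in\mathcal E\times\Lambda$. Condition on the pilot. By (4) and (12), the mean of $\hat g_k$ is $h_kg_k$.

Apply the second identity in (12) to the path $Z_i$. It shows that sparse curve $i$ contributes variance at most
$$\mathbb E\,a_{ik}^*\Sigma_\lambda a_{ik}+\mathbb E|a_{ik}^*(g-\tilde g)(T_i)|^2\le\mathbb E\,a_{ik}^*\Sigma_\lambda a_{ik}+B^2\sigma^{-4}\phi_k^2\|g-\tilde g\|^2 .$$
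Dense curves are controlled by (4). By (9), $n\sum_k\phi_k^2\lesssim\bar\Phi$. Summing and using (11),
$$\mathbb E\|\hat g-g\|^2\le\Big(1+\sup_{m>B}\epsilon_m+CB^2\,\mathbb E\|\tilde g-g\|^2\Big)\bar\Phi .$$
Let $n\to\infty$ and then $B\to\infty$. All bounds are uniform in $\mathbf m$, so Theorem 1 follows. ∎

### Proof of Corollary 2

We use Pinsker's calculation [6], also in [14, Chapter 3]:
$$\sup_{p\in\mathcal E}\sum_k\frac{p_kx}{p_k+x}\sim\Pi(x)\qquad(x\downarrow0).\tag{13}$$

For fixed $m$, exchangeability gives
$$I_m(k,\lambda)=m\,\mathbb E(\Sigma_\lambda^{-1})_{11}+m(m-1)\,\mathbb E\big[(\Sigma_\lambda^{-1})_{12}\,e_k(T_2-T_1)\big].$$
The last term is absent if $m=1$. Otherwise it tends to zero as $|k|\to\infty$, by the Riemann–Lebesgue lemma. It is $\ell^1$-Lipschitz in $\lambda$, uniformly in $k$, so the convergence is uniform on the compact set $\Lambda$. Letting $|k|\to\infty$ in (5) gives $\sigma^2\le v_m\le(1+\epsilon_m)\sigma^2$. The value of $v_1$ is immediate.

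By passing to subsequences, it suffices to treat fixed $m$ and $m\to\infty$.

If $m$ is fixed, any fixed finite set of frequencies contributes $O(1/n)$, which is negligible against $n^{-2r/(2r+1)}$. The uniform convergence above and (13) give $\Phi\sim\Pi(v_m/(nm))$.

If $m\to\infty$, then $\Phi\sim\Phi_0$. Here $1/F_k^0=x+\lambda_k/n$ with $x=\sigma^2/(nm)$. The map $v\mapsto pv/(p+v)$ is increasing and 1-Lipschitz, so $\Phi_0\le(1+o(1))\Pi(x)+\tau^2/n$.

For the reverse inequality, let $\lambda_0=\tau^2$. Multiply a maximizer of (13) by $1-n^{-1/2}$, and add $L^2n^{-1/2}$ to its entry at $0$. Frequency zero then contributes $(1+o(1))\tau^2/n$. The other frequencies contribute at least $(1-o(1))\Pi(x)-x$, and $x=o(1/n)$. ∎

## 5. Proof of Theorem 3

Let $\delta_l$ denote the $l$th unit sequence. Write $A(\mu)=\int_{-1/2}^{1/2}b(u,\mu)^2du$. The function $b$ is lower semicontinuous and even in $u$.

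**Lemma 8.** If $\mu\ge\pi^{-r}$, then $b(u,\mu)\le1$. Moreover, there is $h=h(u)\in\ell^2$ with
$$|h|\le b(u,\mu),\qquad |x-(Sx)h|\le\mu|x|_u\quad\text{for all }x.$$

*Proof.* If $Sx=0$, the function $\sum_lx_le^{2\pi\mathrm i(u+l)t}$ vanishes at $t=0$ and $t=1$. Wirtinger's inequality gives $\pi^2|x|^2\le\sum_l|2\pi(u+l)|^2x_l^2$. By Jensen's inequality,
$$|x|\le\pi^{-r}|x|_u\qquad\text{if }Sx=0.\tag{14}$$

Let $x^0$ minimize $|x|_u$ subject to $Sx=1$. It is the probability vector proportional to $(|u+l|^{-2r})_l$, or $\delta_0$ if $u=0$. If $Sx=1$, orthogonality gives $|x-x^0|_u\le|x|_u$. So (14) yields $|x|\le1+\pi^{-r}|x|_u$, and $b\le1$.

The ball $\{|h|\le b\}$ is weakly compact. Each function $h\mapsto|x-(Sx)h|^2-\mu^2|x|_u^2$ is convex and weakly lower semicontinuous. By the finite intersection property and the minimax theorem, it suffices to find, for each finite family $x^1,\dots,x^N$, an $h$ in the ball with
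$$\sum_a\big(|x^a-(Sx^a)h|^2-\mu^2|x^a|_u^2\big)\le0 .$$
(The weights of a convex combination have been absorbed into the $x^a$.)

This sum is unchanged when the family is transformed by an orthogonal $N\times N$ matrix. So we may assume $Sx^a=0$ for $a\ge2$. Every term with $Sx^a=0$ is nonpositive by (14). If $Sx^1\ne0$, rescale so that $Sx^1=1$, and let $h$ be the projection of $x^1$ onto the ball. Then $|x^1-h|=(|x^1|-b)_+\le\mu|x^1|_u$. ∎

Put $y=L^2nm^{-2r}$. By passing to subsequences, assume $y\to y_0\in[0,\infty]$.

The function $\Theta$ is concave and nondecreasing. Since $A\le1$, we have $\Theta(y)=\pi^{-2r}y+O(1)$. Also, $b(u,\mu)=0$ when $\mu|2\pi u|^r\ge1$, so $A(\mu)\to0$ as $\mu\to\infty$. Hence $\Theta$ is continuous on $[0,\infty)$, with $\Theta(0)=0$.

**Upper bound.** Fix $\mu\ge\pi^{-r}$. For $-m/2<k\le m/2$ and $l\in\mathbb Z$, put
$$D_k=\frac1{nm}\sum_{i,j}Y_{ij}\overline{e_k(j/m)},\qquad \hat g_{k+lm}=h_l(k/m)\,D_k .$$
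We have $\mathbb ED_k=\sum_lg_{k+lm}$. Apply Lemma 8 to the real and imaginary parts of $(g_{k+lm})_l$. The total squared bias is at most $\mu^2L^2m^{-2r}$.

The errors contribute at most $\sigma^2/(nm)$ to each $\operatorname{Var}D_k$. By the discrete Parseval identity, the processes contribute at most $\tau^2/n$ to $\sum_k\operatorname{Var}D_k$. Since $|h|\le b\le1$,
$$nR^\circ\le\tau^2+y\mu^2+\frac{\sigma^2}m\sum_kb(k/m,\mu)^2 .\tag{15}$$
If $y_0=\infty$, take $\mu=\pi^{-r}$.

If $y_0<\infty$, let $\mu'>\mu$. For $u\ne0$ and $u'$ close to $u$, we have $\mu'|\cdot|_{u'}\ge\mu|\cdot|_u$, so $b(u',\mu')\le b(u,\mu)$. The reverse Fatou lemma gives
$$\limsup_m\ \frac1m\sum_kb(k/m,\mu')^2\le A(\mu).$$
Use (15) at $\mu'$, let $\mu'\downarrow\mu$, and take the infimum over $\mu$. This gives $\limsup nR^\circ\le\tau^2+\Theta(y_0)$.

**Lower bound for $y_0=\infty$.** Take $g$ proportional to $\sin(\pi mt)$ for even $m$, and to $\sin(\pi mt)\cos(\pi t)$ for odd $m$, with $\|g\|_r=L$. It vanishes on the grid, so $g$ and $-g$ cannot be distinguished. Thus $R^\circ\ge\|g\|^2\ge L^2(\pi(m+1))^{-2r}$, as required.

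**Lower bound for $y_0<\infty$.** Use the Gaussian model in which $Z$ is a random constant of variance $\tau^2$. In Lemma 6, the constant function $f_0=n^{-1/4}$ has $\mathcal J_0=\sqrt n/(\tau^2+\sigma^2/m)$. It contributes $(1+o(1))\tau^2/n$ to $\mathcal B$. This settles the case $y_0=0$.

Let $y_0>0$. A *scheme* is a step function $u\mapsto x(u)$ on $(0,\frac12)$, with finitely many steps, whose values are finitely supported sequences. Define
$$\operatorname{cost}(x)=2\int_0^{1/2}|x(u)|_u^2\,du,\qquad \operatorname{gain}(x)=2\int_0^{1/2}\frac{|x(u)|^2}{1+(Sx(u))^2/\sigma^2}\,du .$$
For each $0<k<m/2$, adjoin to $f_0$ the real and imaginary parts of
$$\sqrt{2/(nm)}\ \sum_lx_l(k/m)\,e_{k+lm}.$$
The numbers $|k+lm|$ are distinct and nonzero, so all these functions are orthogonal in both norms. Their restrictions to the grid are orthogonal to the constants. With $x=x(k/m)$, each of the two functions satisfies
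$$\|f\|^2=\frac{|x|^2}{nm},\qquad \|f\|_r^2=\frac{L^2|x|_{k/m}^2}{ym},\qquad \mathcal J=\frac{(Sx)^2}{\sigma^2}.$$
Since $m\asymp n^{1/(2r)}$, Lemma 6 applies for large $n$ whenever $\operatorname{cost}(x)<y_0$. Riemann sums then give
$$\liminf nR^\circ\ge\tau^2+\Gamma(y_0),\qquad \Gamma(y):=\sup\{\operatorname{gain}(x):\operatorname{cost}(x)<y\}.$$

It remains to show that $\Gamma(y_0)\ge\Theta(y_0)$. The function $\Gamma$ is nondecreasing. It is finite, because $|x|\le|Sx|+\pi^{-r}|x|_u$. It is also concave: alternating two schemes on a fine partition approximates any convex combination of their costs and gains.

Let $\mu^2$, with $\mu\ge0$, be a supergradient of $\Gamma$ at $y_0$. Every scheme satisfies
$$\Gamma(y_0)\ge\mu^2y_0+\operatorname{gain}(x)-\mu^2\operatorname{cost}(x).\tag{16}$$
If $\mu<\pi^{-r}$, large multiples of $\delta_0-\delta_{-1}$, used only near $u=\frac12$, make the right side unbounded. So $\mu\ge\pi^{-r}$.

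For $Sx=1$, calculus gives
$$\sup_{t\ge0}\Big\{\frac{t|x|^2}{1+t/\sigma^2}-t\mu^2|x|_u^2\Big\}=\sigma^2\big(|x|-\mu|x|_u\big)_+^2 .$$
So at each $u$, the supremum over $x$ of the integrand of $\operatorname{gain}-\mu^2\operatorname{cost}$ is at least $\sigma^2b(u,\mu)^2$. By continuity, this supremum may be taken over finitely supported rational sequences. Enumerate them, starting with $0$. The integral of the maximum over the first $N$ is approximated by schemes, since each integrand is continuous in $u$. Monotone convergence in (16) gives
$$\Gamma(y_0)\ge\mu^2y_0+\sigma^2A(\mu)\ge\Theta(y_0).$$

**Comparison of the designs.** Rescaling (3) gives
$$n\Pi\Big(\frac{\sigma^2}{nm}\Big)=\min_{\mu>0}\Big\{y\mu^2+\sigma^2\!\int_{\mathbb R}(1-\mu|2\pi u|^r)_+^2du\Big\}\asymp y^{1/(2r+1)}.\tag{17}$$
This settles $y_0=0$ and $y_0=\infty$.

For $0<y_0<\infty$, the infimum defining $\Theta(y_0)$ is attained at some $\mu\ge\pi^{-r}$, because $A$ is lower semicontinuous. At this $\mu$, the integrand in (17) vanishes for $|u|\ge\frac12$. If $0<\mu|2\pi u|^r<1$, the choice $x=(1+t)\delta_0-t\delta_1$ gives
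$$b(u,\mu)\ge(1+t)(1-\mu|2\pi u|^r)-O(t^2)>1-\mu|2\pi u|^r$$
for small $t>0$. Hence $\Theta(y_0)$ strictly exceeds the minimum in (17) at $y_0$. ∎

## 6. Proof of Theorem 4

The $H^\alpha[0,1]$ norm is bounded by a constant times the periodic norm. So (8), applied with smaller radii, gives $R\gtrsim\Psi$. It remains to construct the estimator and bound its risk.

### The estimator

Let $V_j$ consist of the functions that are polynomials of degree less than $d$ on each of the $2^j$ dyadic intervals. Let $P_j$ be the $L^2$ projection onto $V_j$, with $V_{-1}=\{0\}$. We use these standard facts:
$$\|f\|_\infty^2\lesssim2^j\|f\|^2\ \ (f\in V_j),\qquad \|P_jf\|_\infty\lesssim\|f\|_\infty,\tag{18}$$
$$\sum_{j\ge0}2^{2j\alpha}\|f-P_{j-1}f\|^2\lesssim\|f\|_{H^\alpha}^2\qquad(0<\alpha<d).\tag{19}$$
The bounds (18) follow by scaling. The bound (19) follows from Whitney's inequality and $H^\alpha=B^\alpha_{2,2}$; see [15].

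Let $J=\lfloor\log_2\sqrt n\rfloor$, and let $\kappa_t\in V_J$ represent evaluation at $t$. Split the curves into groups $\mathcal G_a=\{i:i\equiv a\bmod3\}$ for $a=1,2,3$. Because the $m_i$ are ordered,
$$N_1:=\sum_{i\in\mathcal G_1}m_i\ge N(0)/3,\qquad W_a(M):=\sum_{i\in\mathcal G_a}\min(m_i,M)\ge W(M)/3 .$$

Let $\hat G$ be the average of the operators $\kappa_T\otimes\kappa_T$ over the $N_1$ design points of group 1. If $n<3$ or $\hat G$ is singular, output $0$. Otherwise proceed as follows.

1. Give $V_J$ the inner product $[f,h]=\langle\hat Gf,h\rangle$. Let $\psi_j$ be a column vector listing an orthonormal basis of $V_j\ominus V_{j-1}$ for this inner product.
2. Form the pilot $\tilde g=\hat G^{-1}\tilde b$, where $\tilde b=|\mathcal G_1|^{-1}\sum_{i\in\mathcal G_1}Y_{i1}\kappa_{T_{i1}}$.
3. For $a=2,3$ and integers $M\ge1$, use at most $M$ observations per curve to form
$$\hat\theta_j^{a,M}=[\tilde g,\psi_j]+\frac1{W_a(M)}\sum_{i\in\mathcal G_a}\ \sum_{l\le\min(m_i,M)}\big(Y_{il}-\tilde g(T_{il})\big)\psi_j(T_{il}).$$
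4. Let $\mathcal S_j$ be the span of the vectors $\hat\theta_j^{2,M}$ for $M=1,2,4,\dots,2^{(2d+2)j}$. Put $M_j=2^{\lfloor\sqrt j\rfloor}$. Let $\hat\theta_j$ be the Euclidean projection of $\hat\theta_j^{3,M_j}$ onto $\mathcal S_j$.
5. Output the projection of $\sum_{j=0}^J\hat\theta_j^\top\psi_j$ onto the $L^2$ ball of radius $n$.

The loss is always $O(n^2)$, and $\Psi\ge1/n$. So we may assume that $n$ exceeds any fixed constant. In particular, the last projection does not increase the loss.

### The Gram operator and the pilot

Let $G=\mathbb E\hat G$ and $\Delta=\hat G-G$. The spectrum of $G$ lies in $[\eta_-,\eta_+]$. By (18), for fixed $f\in V_J$ and $j\le J$,
$$\mathbb E\|P_j\Delta f\|^2\le N_1^{-1}\,\mathbb E\big[f(T)^2\|P_j\kappa_T\|^2\big]\lesssim2^j\|f\|^2/N(0).\tag{20}$$

In the piecewise Legendre basis, $\Delta$ is block diagonal with blocks of size $d$. Each entry is an average of $N_1$ independent centered variables whose absolute values and variances are $O(2^J)$. By Bernstein's inequality and a union bound, the event
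$$\Omega=\{\|\Delta\|_{\rm op}^2\le2^J(\log n)^2/N_1\}$$
has $\mathbb P(\Omega^c)\lesssim n^{-3}$. So $\Omega^c$ contributes $O(1/n)$ to the risk.

Write $\mathbb E'$ for $\mathbb E[\mathbf 1_\Omega\,\cdot\,]$. On $\Omega$ we have $\|\Delta\|_{\rm op}=o(1)$. Hence the norm of $[\cdot,\cdot]$ is uniformly equivalent to the $L^2$ norm there.

Let $\bar g$ be the $L^2(\eta)$ projection of $g$ onto $V_J$. Then $\mathbb E\tilde b=G\bar g$ and $\|g-\bar g\|^2\lesssim2^{-2Jr}\lesssim1/n$. We have
$$\tilde g-\bar g=\hat G^{-1}(\tilde b-\mathbb E\tilde b-\Delta\bar g).$$
So (18) and (20) give $\mathbb E'\|\tilde g-\bar g\|^2\lesssim2^J/n$.

Put $\Xi=1+\|g-\tilde g\|_\infty^2$. By (18), $\Xi\lesssim1+2^J\|P_Jg-\tilde g\|^2$. Since $2^{2J}\le n$,
$$\mathbb E'\,\Xi\lesssim1.\tag{21}$$

Given group 1, all the vectors $\hat\theta_j^{a,M}$ have the same mean $\theta_j=[g^\dagger,\psi_j]$, where
$$g^\dagger=\tilde g+\hat G^{-1}G(\bar g-\tilde g)=\bar g+\hat G^{-1}\Delta(\tilde g-\bar g).$$
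Lemma 5(a,b) gives $1/N(0)\lesssim\Psi/K\lesssim\Psi n^{-1/(2r+1)}$. Therefore
$$\mathbb E'\|g^\dagger-g\|^2\lesssim\frac1n+\frac{2^{2J}(\log n)^2}{nN(0)}\lesssim\Psi.\tag{22}$$
It now suffices to prove $\sum_{j\le J}\mathbb E'|\hat\theta_j-\theta_j|^2\lesssim\Psi$.

### Covariances

Condition on group 1, on the event $\Omega$. Let $\Gamma_j$ be the covariance matrix of $\int Z\psi_j\eta$ for an independent curve $Z$.

Consider a curve that contributes $m'$ observations in step 3. By the law of total variance given its path, its sum has covariance at most $Cm'\Xi\,\mathrm{Id}+(m')^2\Gamma_j$. Here we used $\sup_t\mathbb EZ(t)^2\le\tau^2$. Summing over curves,
$$\operatorname{Cov}(\hat\theta_j^{a,M})\preceq C\Big\{\frac{\Xi}{W(M)}\,\mathrm{Id}+\min\Big(1,\frac M{W(M)}\Big)\Gamma_j\Big\}.\tag{23}$$

For any $f\in L^2$, we have $|\int f\psi_j\eta|\lesssim\|f\|$. For $f\in V_{j-1}$ we have $[f,\psi_j]=0$, so
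$$\Big|\int f\psi_j\eta\Big|=|\langle P_j\Delta f,\psi_j\rangle|\lesssim\|P_j\Delta f\|.$$
Apply these two bounds to $Z-P_{j-1}Z$ and $P_{j-1}Z$ respectively. With (20), this gives
$$\mathbb E'\operatorname{tr}\Gamma_j\lesssim z_j+\frac{2^j}{N(0)},\qquad z_j:=\mathbb E\|Z-P_{j-1}Z\|^2+2^{-(2s+1)j}.\tag{24}$$
By (19), $\sum_j2^{2js}z_j\lesssim1$.

### The cost of aggregation

Groups 2 and 3 are independent given group 1, and $\dim\mathcal S_j\lesssim j+1$. By Pythagoras and (23),
$$\mathbb E'|\hat\theta_j-\theta_j|^2\le\mathbb E'\operatorname{dist}(\theta_j,\mathcal S_j)^2+C\,\frac{(j+1)\,\mathbb E'\Xi+M_j\,\mathbb E'\operatorname{tr}\Gamma_j}{W(M_j)}.\tag{25}$$
By (24), $M_j\,\mathbb E'\operatorname{tr}\Gamma_j\lesssim2^{\sqrt j-2js}+2^{2J}/n\lesssim1$. By (21) and Lemma 5(c), the last terms in (25) therefore sum to at most a constant times
$$\Psi\sum_{j\le J}(j+1)\big(M_j^{-1/(2s+1)}+n^{-1/(2r+1)}\big)\lesssim\Psi .$$

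### The distances to the candidate spaces

Let $j_0=\lfloor\log_2K\rfloor$. By Lemma 5(a), $0\le j_0\le J$.

For $j>j_0$, use $0\in\mathcal S_j$. By (19) and (22),
$$\sum_{j_0<j\le J}\mathbb E'|\theta_j|^2\lesssim\mathbb E'\|g^\dagger-P_{j_0}g\|^2\lesssim\Psi+K^{-2r}\lesssim\Psi .$$

For $j\le j_0$, note that $2^{-(2s+1)j}\le z_j\lesssim1$. So the list in step 4 contains some $M\asymp2^j/z_j$. Use the candidate $\hat\theta_j^{2,M}$ and take the trace in (23). By (21), (24) and $W(M)\le N(0)$,
$$\mathbb E'\operatorname{dist}(\theta_j,\mathcal S_j)^2\lesssim\frac{2^j+Mz_j}{W(M)}+\frac{2^j}{N(0)}\lesssim\frac{2^j}{W(M)}.$$
Lemma 5(b) with $k=2^j$ bounds this by a constant times $2^ju_{2^j}+\Psi2^{2js}z_j$. Since $(u_k)$ is nonincreasing,
$$\sum_{j\le j_0}2^ju_{2^j}\le2\sum_ku_k\le4\Psi .$$
Together with $\sum_j2^{2js}z_j\lesssim1$, this bounds the remaining sum by $C\Psi$. ∎
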